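# A short proof of the non-commutative Burkholder–Gundy inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Pisier–Xu square function inequalities for non-commutative martingales, for all $1<p<\infty$. It rests on one observation: the second derivative of $\tau(\log|1+z|)$ at an operator $z$ with positive real part is controlled by the second derivative at $\operatorname{Re}z$. The proof uses no stopping projections, no Gundy decomposition, no iteration on the exponent and no interpolation.

**Plan.**

0. Introduction
1. Preliminaries
2. The main result

## 0. Introduction

In 1997 Pisier and Xu [PX] extended the Burkholder–Gundy inequalities to martingales in non-commutative $L^p$-spaces. Their theorem has since become a basic tool of non-commutative probability and harmonic analysis. The purpose of this note is to prove it by elementary calculus.

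We first recall the statement. Let $(x_n)$ be a martingale in $L^p(\mathcal M,\tau)$, with differences $d_n$. Up to constants depending only on $p$, one has for $2\le p<\infty$

$$\sup_n\|x_n\|_p\approx\max\Big\{\big\|\big(\textstyle\sum d_n^*d_n\big)^{1/2}\big\|_p,\ \big\|\big(\textstyle\sum d_nd_n^*\big)^{1/2}\big\|_p\Big\},\tag{0.1}$$

and for $1<p<2$

$$\sup_n\|x_n\|_p\approx\inf\Big\{\big\|\big(\textstyle\sum a_n^*a_n\big)^{1/2}\big\|_p+\big\|\big(\textstyle\sum b_nb_n^*\big)^{1/2}\big\|_p\Big\}.\tag{0.2}$$

The infimum is over all ways of writing $d_n=a_n+b_n$, where $(a_n)$ and $(b_n)$ are martingale differences for the given filtration.

The original proof passes from $p$ to $2p$, establishes a non-commutative Stein inequality on the way, and reaches the other exponents by interpolation and duality. Randrianantoanina [R1] found a second proof, through the weak type $(1,1)$ of martingale transforms. Parcet and Randrianantoanina [PR] simplified that estimate by means of a Gundy decomposition. A third proof for $p\ge2$, due to Jiao, Osękowski and Wu [JOW], goes through good-$\lambda$ inequalities. These later proofs all depend on Cuculescu's projections [C], which take the place of stopping times.

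The route of [R1, PR] is the shortest we know and the closest to ours. One constructs the projections, decomposes the martingale, estimates the pieces to get the weak type, and applies Marcinkiewicz interpolation. This shows that martingale differences are unconditional in $L^p$. The non-commutative Khintchine and Stein inequalities then give (0.1) and (0.2).

We replace everything up to unconditionality by a single trace inequality. If $x\ge0$ and $y$ is obtained from $x$ by changing the signs of its martingale differences, then

$$\tfrac12\,\tau\big(\log(1+y^2)\big)\le 3\,\tau\big(x-\log(1+x)\big)+\tau\big(x\,y^2(1+y^2)^{-1}\big).\tag{0.3}$$

To prove it, we follow the function $\tau(\operatorname{Re}z-\log|1+z|)$ along the two martingales $x_n+iy_n$ and $x_n$, and compare Taylor remainders by the Cauchy–Schwarz inequality. Integrating (0.3) over all dilations gives unconditionality, with a constant of the optimal order. The remaining steps are short and are proved in full, so no martingale or Khintchine inequality is assumed.

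As far as we know, (0.3) and the comparison behind it (Lemma 2.4) are new. The other ideas have the following sources.

- Following a special function along a martingale and its transform is Burkholder's method [Bu].
- Logarithmic determinants are a classical tool for comparing real and imaginary parts, for Volterra operators and for the Hilbert transform. See [MOS], and [L] for recent sharp non-commutative results. The input there is analyticity or quasinilpotence, rather than a martingale structure.
- For scalars, the integral of our function over dilations is a multiple of $\operatorname{Re}z^p$, which Calderón [Ca] used to prove M. Riesz's theorem.
- The Khintchine inequality is due to Lust-Piquard [LP]. The proof we include is the exchangeable pairs argument of [MJCFT].
- The passage from unconditionality to (0.1) and (0.2) was pointed out in [PX, Remark 2.9].

Section 1 fixes notation and recalls some standard facts. Section 2 contains the whole proof.

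## 1. Preliminaries

Throughout, $\mathcal M$ is a finite von Neumann algebra with a normal faithful normalized trace $\tau$. The norm of $L^p(\mathcal M)$ is $\|x\|_p=\tau(|x|^p)^{1/p}$, and $p'$ is the exponent conjugate to $p$. We write $\operatorname{Re}z=(z+z^*)/2$ and $\operatorname{Im}z=(z-z^*)/2i$.

For a sequence $a=(a_n)_{n\ge0}$ in $L^p(\mathcal M)$, put

$$\|a\|_{p,C}=\sup_N\Big\|\Big(\sum_{n\le N}a_n^*a_n\Big)^{1/2}\Big\|_p,\qquad \|a\|_{p,R}=\|(a_n^*)\|_{p,C}.$$

The sequences for which these quantities are finite form the spaces $L^p(\mathcal M;\ell^2_C)$ and $L^p(\mathcal M;\ell^2_R)$. The first quantity is the norm of the column matrix $\sum a_n\otimes e_{n0}$ in $L^p(\mathcal M\overline\otimes B(\ell^2))$, and the columns form a contractively complemented subspace. Hence, for $1<p<\infty$, the spaces $L^p(\mathcal M;\ell^2_C)$ and $L^{p'}(\mathcal M;\ell^2_C)$ are isometrically dual under the pairing $\sum\tau(a_n^*b_n)$. The same holds for rows.

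Let $(\mathcal M_n)_{n\ge0}$ be an increasing sequence of unital von Neumann subalgebras generating $\mathcal M$. Let $\mathcal E_n$ be the trace preserving conditional expectation onto $\mathcal M_n$. Put $\mathcal E_{-1}=0$ and $\Delta_n=\mathcal E_n-\mathcal E_{n-1}$. The maps $\Delta_n$ are mutually orthogonal projections. They commute with taking adjoints and satisfy $\tau(\Delta_n(a)b)=\tau(a\Delta_n(b))$.

An $L^p$-martingale is a sequence $x=(x_n)_{n\ge 0}$ with $x_n\in L^p(\mathcal M_n)$ and $\mathcal E_nx_{n+1}=x_n$. We set $x_{-1}=0$, $dx_n=x_n-x_{n-1}$ and $\|x\|_p=\sup_n\|x_n\|_p$. The Hardy space $\mathcal H^p(\mathcal M)$ consists of the martingales for which the following norm is finite:

$$\|x\|_{\mathcal H^p}=\begin{cases}\max\{\|dx\|_{p,C},\|dx\|_{p,R}\}&\text{if }2\le p<\infty,\\[2pt] \inf\{\|dy\|_{p,C}+\|dz\|_{p,R}\}&\text{if }1<p<2.\end{cases}$$

The infimum is over all $L^p$-martingales $y,z$ with $x=y+z$.

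We shall need three elementary facts about bounded operators.

First, let $w\in\mathcal M$ and suppose $a=\operatorname{Re}w\ge1$. Then $w=a^{1/2}(1+ib)a^{1/2}$, where $b=a^{-1/2}(\operatorname{Im}w)a^{-1/2}$ is self-adjoint. So $w$ is invertible, and

$$w^{-1}=a^{-1/2}\,u\,a^{-1/2}\qquad\text{with }\|u\|_\infty=\|(1+ib)^{-1}\|_\infty\le1.\tag{1.1}$$

Second, a smooth path $s\mapsto w_s$ of invertible elements of $\mathcal M$ satisfies Jacobi's formula (cf. [FK])

$$\frac d{ds}\,\tau(\log|w_s|)=\operatorname{Re}\tau(w_s^{-1}w_s').\tag{1.2}$$

Indeed, put $A=w_s^*w_s$ and differentiate $\log A=\int_0^\infty\big((1+t)^{-1}-(A+t)^{-1}\big)dt$. This gives

$$\tau(\log A)'=\int_0^\infty\tau\big((A+t)^{-2}A'\big)\,dt=\tau(A^{-1}A')=2\operatorname{Re}\tau(w_s^{-1}w_s').$$

Third, let $A,B\in\mathcal M$ be self-adjoint. Left multiplication by $A$ and right multiplication by $B$ are commuting self-adjoint operators on $L^2(\mathcal M)$. Their joint spectral measure at the vector $1$ is a probability measure $\mu$ on $\mathbb R^2$ such that

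$$\tau\big(g(A)h(B)\big)=\iint g(s)h(t)\,d\mu(s,t)\qquad(g,h\text{ continuous}).\tag{1.3}$$

## 2. The main result

Here is the theorem of Pisier and Xu.

**Theorem 2.1.** *For every $1<p<\infty$ there are constants $\alpha_p,\beta_p$, depending only on $p$, with the following property. An $L^p$-martingale $x$ is bounded in $L^p(\mathcal M)$ if and only if it lies in $\mathcal H^p(\mathcal M)$, and then*

$$\alpha_p^{-1}\|x\|_{\mathcal H^p}\le\|x\|_p\le\beta_p\|x\|_{\mathcal H^p}.\tag{$BG_p$}$$

By reflexivity, the bounded $L^p$-martingales are exactly the sequences $(\mathcal E_nx_\infty)$ with $x_\infty\in L^p(\mathcal M)$, and $\|x\|_p=\|x_\infty\|_p$. So the theorem has the following equivalent form.

**Corollary 2.2.** *For $1<p<\infty$, the spaces $\mathcal H^p(\mathcal M)$ and $L^p(\mathcal M)$ coincide, and their norms are equivalent.*

For $N\ge0$ and a choice of signs $\varepsilon=(\varepsilon_0,\dots,\varepsilon_N)$, let

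$$T_\varepsilon=\sum_{n=0}^N\varepsilon_n\Delta_n .$$

We write $\mathbb E$ for the average over all $2^{N+1}$ choices of $\varepsilon$. Our strategy is to prove the next statement directly, and then to derive $(BG_p)$ from it by averaging over signs and by duality.

**Theorem 2.3.** *Let $1<p<\infty$ and $K_p=20\,(\max\{p,p'\}-1)$. Then $\|T_\varepsilon x\|_p\le K_p\|x\|_p$ for all $N$, all $\varepsilon$ and all $x\in L^p(\mathcal M)$.*

For $z\in\mathcal M$ with $\operatorname{Re}z\ge0$, define

$$\varphi(z)=\tau\big(\operatorname{Re}z-\log|1+z|\big).$$

Suppose also that $\operatorname{Re}(z+h)\ge0$, and put $w_s=1+z+sh$ for $0\le s\le1$. By (1.2),

$$\frac d{ds}\varphi(z+sh)=\operatorname{Re}\tau(h-w_s^{-1}h),\qquad \frac{d^2}{ds^2}\varphi(z+sh)=\operatorname{Re}\tau(w_s^{-1}h\,w_s^{-1}h).$$

The remainder in Taylor's formula for $\varphi$ is therefore

$$\begin{aligned}\rho(z,h)&:=\varphi(z+h)-\varphi(z)-\operatorname{Re}\tau\big(z(1+z)^{-1}h\big)\\&\phantom{:}=\int_0^1(1-s)\operatorname{Re}\tau(w_s^{-1}h\,w_s^{-1}h)\,ds.\end{aligned}\tag{2.1}$$

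The following lemma is the key to the proof.

**Lemma 2.4.** *Let $z\in\mathcal M$ and $d=d^*\in\mathcal M$ satisfy $\operatorname{Re}z\ge0$ and $\operatorname{Re}z+d\ge0$. If $\zeta\in\mathbb C$ and $\operatorname{Re}\zeta=1$, then*

$$|\rho(z,\zeta d)|\le|\zeta|^2\rho(\operatorname{Re}z,d).$$

**Proof.** Fix $s\in[0,1]$. Let $w=1+z+s\zeta d$ and $a=\operatorname{Re}w=1+\operatorname{Re}z+sd\ge1$. Put $k=a^{-1/2}da^{-1/2}$, which is self-adjoint. By (1.1) and the Cauchy–Schwarz inequality,

$$|\tau(w^{-1}d\,w^{-1}d)|=|\tau(uk\,uk)|\le\|uk\|_2^2\le\|k\|_2^2=\tau(a^{-1}d\,a^{-1}d).$$

Multiply by $|\zeta|^2(1-s)$, integrate over $s$, and use (2.1) on both sides. ∎

Two applications of this lemma give (0.3).

**Lemma 2.5.** *Let $x\in\mathcal M_N$ be positive and let $y=T_\varepsilon x$. Then*

$$\tfrac12\,\tau\big(\log(1+y^2)\big)\le3\,\tau\big(x-\log(1+x)\big)+\tau\big(x\,y^2(1+y^2)^{-1}\big).\tag{2.2}$$

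**Proof.** Put $x_n=\mathcal E_nx$ and $z_n=\sum_{k\le n}(1+i\varepsilon_k)dx_k$, with $z_{-1}=0$. Then $\operatorname{Re}z_n=x_n\ge0$ and $z_N=x+iy$.

We expand $\varphi(z_n)-\varphi(z_{n-1})$ and $\varphi(x_n)-\varphi(x_{n-1})$ by (2.1). The linear terms vanish. For $n=0$ this is because $z_{-1}=x_{-1}=0$, and for $n\ge1$ it is because $\tau(m\,dx_n)=0$ for every $m\in\mathcal M_{n-1}$. Summing over $n$ and applying Lemma 2.4 with $\zeta=1+i\varepsilon_n$, we obtain

$$|\varphi(x+iy)|=\Big|\sum_{n=0}^N\rho\big(z_{n-1},(1+i\varepsilon_n)dx_n\big)\Big|\le2\sum_{n=0}^N\rho(x_{n-1},dx_n)=2\varphi(x).$$

Next, Lemma 2.4 with $z=iy$, $d=x$ and $\zeta=1$ gives

$$\rho(iy,x)\le\rho(0,x)=\varphi(x).$$

Since $y$ is self-adjoint, $\varphi(iy)=-\frac12\tau(\log(1+y^2))$ and $\operatorname{Re}\big(iy(1+iy)^{-1}\big)=y^2(1+y^2)^{-1}$. The definition of $\rho(iy,x)$ now shows that

$$\tfrac12\tau\big(\log(1+y^2)\big)-\tau\big(x\,y^2(1+y^2)^{-1}\big)=\rho(iy,x)-\varphi(x+iy)\le3\varphi(x).$$

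This is (2.2). ∎

The last lemma is the Khintchine inequality of [LP] for $p\ge2$. We follow the argument of [MJCFT], with a cruder constant.

**Lemma 2.6.** *Let $2\le p<\infty$ and let $a=(a_0,\dots,a_N)$ be a sequence in $L^p(\mathcal M)$. Put $X=\sum\varepsilon_na_n$ and $S=\max\{\|a\|_{p,C},\|a\|_{p,R}\}$. Then*

$$S\le\big(\mathbb E\|X\|_p^p\big)^{1/p}\le\sqrt{8(p-1)}\;S.$$

**Proof.** We have $\sum a_n^*a_n=\mathbb E\,X^*X$ and $\sum a_na_n^*=\mathbb E\,XX^*$. The triangle inequality in $L^{p/2}(\mathcal M)$ gives $S^2\le\mathbb E\|X\|_p^2$, and the first inequality follows.

For the second, we may assume by density that $a_n\in\mathcal M$. Suppose first that the $a_n$ are self-adjoint. Let $f(t)=t|t|^{p-2}$. By the mean value theorem,

$$(s-t)(f(s)-f(t))\le(p-1)(s-t)^2\big(|s|^{p-2}+|t|^{p-2}\big).$$

Integrating against the measure $\mu$ of (1.3), we get for self-adjoint $A,B\in\mathcal M$

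$$\tau\big((A-B)(f(A)-f(B))\big)\le(p-1)\,\tau\big((A-B)^2(|A|^{p-2}+|B|^{p-2})\big).$$

Reversing the sign $\varepsilon_n$ exchanges $X$ with $X^{(n)}=X-2\varepsilon_na_n$. Hence

$$\mathbb E\,\tau\big(\varepsilon_na_nf(X)\big)=\tfrac14\,\mathbb E\,\tau\big((X-X^{(n)})(f(X)-f(X^{(n)}))\big)\le2(p-1)\,\mathbb E\,\tau\big(a_n^2|X|^{p-2}\big).$$

Summing over $n$ and using Hölder's inequality, we find

$$\mathbb E\|X\|_p^p\le2(p-1)\,S^2\,\big(\mathbb E\|X\|_p^p\big)^{1-2/p}.$$

This proves the second inequality for self-adjoint $a_n$, with constant $\sqrt{2(p-1)}$.

In general, apply this to $(\operatorname{Re}a_n)$ and to $(\operatorname{Im}a_n)$. Both sequences have column norm at most $S$, because $(\operatorname{Re}a_n)^2+(\operatorname{Im}a_n)^2=\frac12(a_n^*a_n+a_na_n^*)$. ∎

**Proof of Theorems 2.1 and 2.3.**

**Step 1.** *Theorem 2.3 holds.*

The case $p=2$ follows from orthogonality. Since $\tau(T_\varepsilon(a)b)=\tau(aT_\varepsilon(b))$, the case $p>2$ is dual to the case $p<2$. So let $1<p<2$.

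Let $x\in\mathcal M_N$ be positive and let $y=T_\varepsilon x$. Apply (2.2) to $x/t$, multiply by $t^{p-1}$, and integrate over $0<t<\infty$. By scaling, for $s\ge0$,

$$\int_0^\infty\tfrac12\log\Big(1+\frac{s^2}{t^2}\Big)t^{p-1}dt=c_1s^p,\qquad \int_0^\infty\Big(\frac st-\log\Big(1+\frac st\Big)\Big)t^{p-1}dt=c_2s^p,$$

$$\int_0^\infty\frac{s^2}{t^2+s^2}\,t^{p-2}dt=c_3s^{p-1}.$$

The three constants are positive and finite because $1<p<2$. The spectral theorem, Tonelli's theorem and Hölder's inequality give

$$c_1\|y\|_p^p\le3c_2\|x\|_p^p+c_3\,\tau\big(x|y|^{p-1}\big)\le3c_2\|x\|_p^p+c_3\|x\|_p\|y\|_p^{p-1}.$$

Thus either $\|y\|_p\le\|x\|_p$, or $c_1\|y\|_p\le(3c_2+c_3)\|x\|_p$.

To make this explicit, put $\theta=(p-1)\pi/2$. Integration by parts and the formula $\int_0^\infty t^{\gamma-1}(1+t)^{-1}dt=\pi/\sin\pi\gamma$ give

$$c_1=\frac{\pi}{2p\cos\theta},\qquad c_2=\frac{\pi}{p\sin2\theta},\qquad c_3=\frac{\pi}{2\sin\theta}.$$

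So $(3c_2+c_3)/c_1=(3+p\cos\theta)/\sin\theta\le5/(p-1)$, and in both cases $\|y\|_p\le5(p'-1)\|x\|_p$.

Every $x\in\mathcal M_N$ can be written as $x^{(1)}-x^{(2)}+ix^{(3)}-ix^{(4)}$, with $x^{(j)}\in\mathcal M_N$ positive and $\|x^{(j)}\|_p\le\|x\|_p$. This proves the theorem for $x\in\mathcal M_N$. The general case follows from $T_\varepsilon=T_\varepsilon\mathcal E_N$ and the density of $\mathcal M$ in $L^p(\mathcal M)$.

**Step 2.** *$(BG_p)$ holds for $2\le p<\infty$.*

Let $x$ be an $L^p$-martingale. Since $T_\varepsilon^2x_N=x_N$, Step 1 gives, for every $\varepsilon$,

$$K_p^{-1}\|x_N\|_p\le\Big\|\sum_{n\le N}\varepsilon_ndx_n\Big\|_p\le K_p\|x_N\|_p.$$

Average the $p$-th powers over $\varepsilon$, apply Lemma 2.6, and take the supremum over $N$. We obtain $(BG_p)$ with $\alpha_p=K_p$ and $\beta_p=\sqrt{8(p-1)}\,K_p$. In particular, $\|x\|_p$ is finite exactly when $\|x\|_{\mathcal H^p}$ is.

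**Step 3.** *For $1<p<2$, every $x\in\mathcal H^p(\mathcal M)$ satisfies the second inequality of $(BG_p)$.*

Write $x=y+z$, where $y,z$ are martingales with $\|dy\|_{p,C}$ and $\|dz\|_{p,R}$ finite. For $b\in L^{p'}(\mathcal M)$, Step 2 gives

$$|\tau(y_N^*b)|=\Big|\sum_{n\le N}\tau(dy_n^*\,\Delta_nb)\Big|\le\|dy\|_{p,C}\,\|(\Delta_nb)\|_{p',C}\le\alpha_{p'}\|dy\|_{p,C}\|b\|_{p'}.$$

Hence $\|y\|_p\le\alpha_{p'}\|dy\|_{p,C}$. In the same way, $\|z\|_p\le\alpha_{p'}\|dz\|_{p,R}$. Taking the infimum over $y,z$ proves the claim with $\beta_p=\alpha_{p'}=K_p$.

**Step 4.** *For $1<p<2$, every bounded $L^p$-martingale $x$ satisfies the first inequality of $(BG_p)$.*

We first note that every sequence $u=(u_n)$ in $L^p(\mathcal M)$ satisfies

$$\|(\Delta_nu_n)\|_{p,C}\le K_p\|u\|_{p,C},\qquad\|(\Delta_nu_n)\|_{p,R}\le K_p\|u\|_{p,R}.\tag{2.3}$$

To see this, fix $N$ and apply Theorem 2.3 in $\mathcal M\otimes B(\ell^2_{N+1})$, with the filtration $\mathcal M_n\otimes B(\ell^2_{N+1})$. Normalizing the trace multiplies all $L^p$-norms by the same factor. Consider the column $U=\sum_{n\le N}u_n\otimes e_{n0}$ and the unitary $D_\varepsilon=\sum_{n\le N}\varepsilon_n\,1\otimes e_{nn}$. Then

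$$\mathbb E\,D_\varepsilon T_\varepsilon(U)=\sum_{n,k\le N}\mathbb E(\varepsilon_n\varepsilon_k)\,\Delta_ku_n\otimes e_{n0}=\sum_{n\le N}\Delta_nu_n\otimes e_{n0}.$$

The left side has norm at most $K_p\|U\|_p$. Letting $N\to\infty$ gives the column estimate, and the row estimate follows by taking adjoints.

Now let $b$ be an $L^{p'}$-martingale with only finitely many non-zero differences. For $N$ large, Step 2 gives

$$\Big|\sum_n\tau(dx_n^*db_n)\Big|=|\tau(x_N^*b_N)|\le\beta_{p'}\|x\|_p\max\{\|db\|_{p',C},\|db\|_{p',R}\}.$$

The pairs $(db,db)$ form a subspace of $L^{p'}(\mathcal M;\ell^2_C)\oplus_\infty L^{p'}(\mathcal M;\ell^2_R)$. By the Hahn–Banach theorem there are sequences $u,v$ such that

$$\|u\|_{p,C}+\|v\|_{p,R}\le\beta_{p'}\|x\|_p\qquad\text{and}\qquad\sum_n\tau(dx_n^*db_n)=\sum_n\tau\big((u_n+v_n)^*db_n\big)$$

for all such $b$. Take for $b$ the martingale whose only non-zero difference is $db_n=\Delta_nw$, with $w\in L^{p'}(\mathcal M)$ arbitrary. This yields

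$$dx_n=\Delta_nu_n+\Delta_nv_n.$$

Let $y$ and $z$ be the martingales with $dy_n=\Delta_nu_n$ and $dz_n=\Delta_nv_n$. Then $x=y+z$, and by (2.3)

$$\|x\|_{\mathcal H^p}\le\|dy\|_{p,C}+\|dz\|_{p,R}\le K_p\beta_{p'}\|x\|_p.$$

So $x\in\mathcal H^p(\mathcal M)$, and we may take $\alpha_p=K_p\beta_{p'}$. Both theorems are proved. ∎

**Remarks.** (i) The constant $K_p$ has the optimal order, which was first obtained in [R1]. Indeed, the best constant in the commutative case is already $\max\{p,p'\}-1$ by [Bu]. Our constants in $(BG_p)$ grow polynomially:

- as $p\to\infty$, $\alpha_p=O(p)$ and $\beta_p=O(p^{3/2})$;
- as $p\to1$, $\alpha_p=O((p-1)^{-5/2})$ and $\beta_p=O((p-1)^{-1})$.

Only the first of these four orders is optimal. The optimal orders were determined in [JX] and [R2].

(ii) Lemma 2.5 also contains the weak type estimate of [R1] for positive $x\in\mathcal M_N$. The right side of (2.2) is at most $4\tau(x)$. Applying (2.2) to $x/t$ therefore gives

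$$t\,\tau\big(\chi_{(t,\infty)}(|T_\varepsilon x|)\big)\le\frac8{\log2}\,\|x\|_1\qquad(t>0).$$

(iii) Lemma 2.4 shows that $2\varphi(x)+\varphi(x+iy)$ is convex along every direction $(d,\pm d)$ with $d=d^*$, on the set where $x\ge0$ and $y=y^*$. It is thus an explicit operator version of the special functions in Burkholder's method.

## References

[Bu] D. L. Burkholder, Boundary value problems and sharp inequalities for martingale transforms, Ann. Probab. 12 (1984), 647–702.

[Ca] A. P. Calderón, On the theorems of M. Riesz and Zygmund, Proc. Amer. Math. Soc. 1 (1950), 533–535.

[C] I. Cuculescu, Martingales on von Neumann algebras, J. Multivariate Anal. 1 (1971), 17–27.

[FK] B. Fuglede, R. V. Kadison, Determinant theory in finite factors, Ann. of Math. 55 (1952), 520–530.

[JOW] Y. Jiao, A. Osękowski, L. Wu, Noncommutative good-$\lambda$ inequalities, arXiv:1805.07057.

[JX] M. Junge, Q. Xu, On the best constants in some non-commutative martingale inequalities, Bull. London Math. Soc. 37 (2005), 243–253.

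[L] Z. Long, Sharp noncommutative Hilbert and Riesz inequalities: classification and spectral corrections, arXiv:2610.10158.

[LP] F. Lust-Piquard, Inégalités de Khintchine dans $C_p$ $(1<p<\infty)$, C. R. Acad. Sci. Paris 303 (1986), 289–292.

[MJCFT] L. Mackey, M. I. Jordan, R. Y. Chen, B. Farrell, J. A. Tropp, Matrix concentration inequalities via the method of exchangeable pairs, Ann. Probab. 42 (2014), 906–945.

[MOS] V. Matsaev, I. Ostrovskii, M. Sodin, The Hilbert transform, rearrangements, and logarithmic determinants, arXiv:math/0108186.

[PR] J. Parcet, N. Randrianantoanina, Gundy's decomposition for non-commutative martingales and applications, Proc. London Math. Soc. 93 (2006), 227–252.

[PX] G. Pisier, Q. Xu, Non-commutative martingale inequalities, Comm. Math. Phys. 189 (1997), 667–698.

[R1] N. Randrianantoanina, Non-commutative martingale transforms, J. Funct. Anal. 194 (2002), 181–212.

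[R2] N. Randrianantoanina, A weak type inequality for non-commutative martingales and applications, Proc. London Math. Soc. 91 (2005), 509–542.
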